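\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ITT}{\mathrm{ITT}}
\newcommand{\ETT}{\mathrm{ETT}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\at}{\blacktriangleright}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Setoid models of extensional type theory\\ with no extra universes}
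\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extensional Martin-L\"of type theory with $n$ universes, bracket types and effective quotients is interpreted by setoids in intensional Martin-L\"of type theory with the same $n$ universes. This number is optimal. The interpreting theory needs no induction-recursion, no W-types and no extensionality principle. If it has W-types, then these are interpreted too. The main step is to replace Aczel's iterative sets by rigid relational structures.

By running the construction over a notion of forcing we also show that the two theories prove the same $\Sigma^1_m$ and $\Pi^1_m$ sentences, read as types, for every $m$.

\medskip\noindent
Mathematics Subject Classification: 03B38, 03F25, 03F50, 03E70
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how many universes are needed for a setoid model of extensional type theory. Palmgren \cite{palmgren} gave such a model for the theory with a cumulative hierarchy of universes and bracket types, and expected that quotient types could be added. His construction uses W-types and a superuniverse, realized by induction-recursion. We remove both assumptions and add the quotients.

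Write $\ITT_n$ for plain intensional type theory with $n$ universes, and $\ETT_n$ for extensional type theory with $n$ universes, bracket types and effective quotients. A superscript $W$ adds W-types. The theories are specified in Section~\ref{theories}.

\begin{theorem}\label{model}
For $1\le n\le\omega$, the theory $\ETT_n$ has a setoid model in $\ITT_n$, and $\ETT_n^W$ has one in $\ITT_n^W$. The model is a translation, defined by recursion on raw expressions, under which every derivable judgement becomes an inhabited type. Up to isomorphism, $N_0$, $N$, $\Pi$ and $\Sigma$ become the usual setoid constructions, and types in the universe $U_k$ become setoids in $U_k$.
\end{theorem}

The second result goes back from the model to the intensional theory. A formula is \emph{arithmetical} if it quantifies only over numbers. It may contain free function and predicate variables. A formula is \emph{analytical} if it consists of an arbitrary prefix of number and function quantifiers followed by an arithmetical formula. Let $\varphi^*$ be the propositions-as-types reading of $\varphi$.

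\begin{theorem}\label{conservative}
Let $1\le n\le\omega$ and let $\varphi$ be analytical. Then $\varphi^*$ is inhabited in $\ETT_n$ if and only if it is inhabited in $\ITT_n$. The same holds for $\ETT_n^W$ and $\ITT_n^W$.
\end{theorem}

Neither theorem holds with fewer universes on the intensional side. This, and the need to restrict the form of $\varphi$, are discussed in Section~\ref{limits}.

As in \cite{palmgren}, both types and terms will denote sets, and the judgements are read as follows.
\begin{equation}\label{judgements}
\begin{array}{lll}
\Gamma\Longrightarrow A\ \mathrm{type} &\qquad& \text{no condition}\\
\Gamma\Longrightarrow A=B && (\forall\Gamma)\; A=B\\
\Gamma\Longrightarrow a:A && (\forall\Gamma)\; a\in A\\
\Gamma\Longrightarrow a=b:A && (\forall\Gamma)\;(a=b\land a\in A)
\end{array}
\end{equation}
Here $(\forall\Gamma)$ means $(\forall x_1\in A_1)\cdots(\forall x_r\in A_r)$ when $\Gamma$ is $x_1:A_1,\dots,x_r:A_r$. This reading does not need induction on membership. It needs an operation $\sup$ that collects a family of sets into a set, which is determined by its members.

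One would like to take a set to be simply a setoid, with isomorphism as equality. This fails because transport along an equality of types then depends on the isomorphism chosen. We therefore equip setoids with a sequence of binary relations, and keep only the structures with no nontrivial automorphism. Isomorphisms are then unique. A family of such structures can be glued into a new one by shifting the old relations two places up and using the two free places to record the family. This gives $\sup$. No recursion is involved, so the construction works even for types that lie in no universe. That is why no extra universe is needed.

Section~\ref{prelim} sets up the logic and Section~\ref{sets} constructs the sets. Sections~\ref{basic}--\ref{quot} treat the type formers. Theorem~\ref{model} is proved in Section~\ref{interp} and Theorem~\ref{conservative} in Section~\ref{back}.

\subsection*{Related work}

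The model closest to Palmgren's is that of Pitts \cite{pitts}, who formalizes the syntax and a setoid semantics of extensional type theory with a countable hierarchy of universes. He works with a universe closed under induction-recursion. Altenkirch et al.\ \cite{abkss} remove induction-recursion from a setoid universe in the presence of strict propositions, and Pujet \cite{pujet} constructs one using indexed inductive families. Earlier, Aczel \cite{aczel99} passed through constructive set theory to compare type theories with W-types and infinitely many universes. The set-theoretic reading of the type formers used below is the standard one found there. Maietti \cite{maietti} gives a quotient model for the Minimalist Foundation.

The models of Palmgren and Pitts are machine-checked, and ours is not. They are also single objects of a stronger theory, whereas Theorem~\ref{model} gives a translation. An internal version of our model costs exactly one more universe (Proposition~\ref{optimal}).

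Hofmann \cite{hofmann} proved that extensional type theory is conservative over intensional type theory \emph{with} function extensionality and uniqueness of identity proofs. Without these axioms, the closest result to Theorem~\ref{conservative} is due to Rathjen \cite{rathjen}. Using constructive set theories and ordinal analysis, he shows that certain extensional and intensional type theories with W-types prove the same arithmetical sentences. Conservativity over systems of arithmetic is known for theories with no universe \cite{beeson85,renardel} and with impredicative universes \cite{otten}. To our knowledge, the extension to the analytical hierarchy is new, as is the treatment of every finite $n$ with and without W-types.

Several ideas are borrowed. Sets are represented by graphs in topos theory \cite{osius,shulman}, and sets without foundation are studied predicatively in \cite{lindstrom,crosilla}. For forcing over constructive set theory see \cite{gambino}. Generic Skolem functions and self-realizing formulas come from Goodman's theorem \cite{goodman,beeson79,berg}. The symmetry argument of Section~\ref{symm} is the usual one for weakly homogeneous forcing.

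\section{Preliminaries}\label{prelim}

\subsection{The type theories}\label{theories}

The theory $\ITT_n$ has the type formers $\Pi,\Sigma,+,N_0,N_1,N,\Id$ with their intensional rules \cite{nps}, and universes $U_k$, $k<n$, \`a la Russell. Each $U_k$ is a type and is closed under these formers. For $j<k$ we have $U_j:U_k$, and $A:U_j$ implies $A:U_k$. No $\eta$-rule is assumed.

The theory $\ETT_n$ adds equality reflection, uniqueness of identity proofs, the $\eta$-rules for $\Pi$ and $\Sigma$, and the rule that elements of $U_k$ which are equal as types are equal in $U_k$. It also has the following formers, under which each universe is closed.
\begin{itemize}
\item \emph{Brackets} \cite{awodey}. We have $\mathrm{br}(a):\Br(A)$ for $a:A$, and any two elements of $\Br(A)$ are equal. If $c:\Br(A)$ and $b(x)=b(y):B$ for $x,y:A$, then $\mathrm{wh}(c,b):B$. Moreover $\mathrm{wh}(\mathrm{br}(a),b)=b(a)$.
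\item \emph{Quotients}. Let $R(x,y)$ be a family of types, with terms showing that it is an equivalence relation on $A$. We have $[a]:A/R$ for $a:A$. An element of $R(a,b)$ gives $[a]=[b]$, and $[a]=[b]$ gives $\mathrm{eff}:\Br(R(a,b))$. If $d(x):C([x])$ for $x:A$, and $d(x)=d(y)$ under the assumption $R(x,y)$, then $\mathrm{qrec}(d,c):C(c)$ for $c:A/R$. Moreover $\mathrm{qrec}(d,[a])=d(a)$.
\end{itemize}
Every constant is annotated with the types and families in its rule, and has a congruence rule. We use named variables rather than explicit substitutions. In $\ITT_n^W$ and $\ETT_n^W$ both the types and the universes are closed under $W$.

A derivation mentions finitely many universes, and our translation does not depend on $n$. So we assume from now on that $n$ is finite. A type has \emph{level} $k<n$ if it belongs to $U_k$, and every type has level $n$. We work in an arbitrary context of $\ITT_n$. Statements about all types, or all families of types, are schemes.

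\subsection{Propositions}

Fix a type $P:U_0$ with a preorder ${\le}:P\to P\to U_0$ and a greatest element. For Theorem~\ref{model} take $P=N_1$. The logic below is then equivalent to propositions-as-types.

\begin{definition}
A family of types $X(p)$, $p:P$, is \emph{monotone} if $q\le p$ and $X(p)$ imply $X(q)$. Put
\[(\cl\,X)(p)=(\Pi q\le p)(\Sigma r\le q)X(r).\]
A \emph{proposition} is a family $\varphi$ with proofs that it is monotone and \emph{local}, the latter meaning $(\cl\,\varphi)(p)\to\varphi(p)$. We say that $p$ \emph{forces} $\varphi$ if $\varphi(p)$ holds, and that $\varphi$ is \emph{valid} if $(\Pi p:P)\varphi(p)$ holds. It has level $k$ if the types $\varphi(p)$ do.
\end{definition}

For $k<n$ the propositions of level $k$ form a type $\Omega_k$ of level $k+1$. If $X$ is monotone, then $\cl\,X$ is a proposition. Every type is regarded as a constant proposition, and this gives $\bot$, $\top$ and $\Id$. Define $\land$ and $\forall$ pointwise, by $\times$ and $\Pi$. Define $\lor$ and $\exists$ by applying $\cl$ to the pointwise $+$ and $\Sigma$. Finally put
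\[(\varphi\to\psi)(p)=(\Pi q\le p)(\varphi(q)\to\psi(q)).\]

\begin{lemma}\label{logic}
\begin{enumerate}
\item[(a)] These operations yield propositions. The result has level $k$ if the constituents and the type quantified over have level $k$.
\item[(b)] Intuitionistic predicate logic, with the types as sorts, is sound. So are the induction principles of the type formers, for arbitrary propositions.
\item[(c)] On constant propositions the operations agree with propositions-as-types, up to equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) only the locality of $\varphi\to\psi$ needs comment. Assume $\cl(\varphi\to\psi)(p)$, and let $q\le p$ force $\varphi$. Below each $q'\le q$ some $r$ forces both $\varphi\to\psi$ and $\varphi$, hence $\psi$. So $q$ forces $\psi$ by locality.

For (b), interpret entailment pointwise in $p$. The rules for $\land,\forall,\bot$ are immediate. Those for $\to$, and the introduction rules for $\lor,\exists$, follow from monotonicity. If $p$ forces $\exists x\,\varphi(x)$ and the side hypotheses, then below each $q\le p$ some $r$ forces an instance of $\varphi$, and hence the conclusion of the elimination rule. Locality gives the conclusion at $p$. The case of $\lor$ is the same. For induction, apply the eliminator to the family $\varphi(x)(p)$ with $p$ fixed.

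For (c), instantiate the quantifiers over $P$ at $p$ itself.
\end{proof}

From now on assertions are made in this logic, unless we speak of forcing explicitly. The next lemma replaces the type-theoretic axiom of choice.

\begin{lemma}[Collection]\label{collection}
Let the type $A$ and the propositions $D(x)$, $x:A$, have level $k$. There are a type $K$, types $Z_c$ for $c:K$, and propositions $L_c(z)$, all of level $k$, and functions $\pi:Z_c\to A$ with $L_c(z)\to D(\pi z)$, with the following property. Call $c$ a \emph{cover} if
\[\forall x\,\bigl(D(x)\to\exists z\,(L_c(z)\land\Id(\pi z,x))\bigr).\]
For any type $Y$ and proposition $R(x,y)$, of any level, $\forall x\,(D(x)\to\exists y\,R(x,y))$ implies
\[(\exists c:K)(\exists f:Z_c\to Y)\bigl(c\text{ is a cover}\land\forall z\,(L_c(z)\to R(\pi z,fz))\bigr).\]
\end{lemma}

\begin{proof}
Let $Z^p=(\Sigma x:A)(\Sigma q\le p)D(x)(q)$, with first projection $\pi$, and let $K=(\Sigma p:P)(Z^p\to P)$. For $c=(p,r)$ put $Z_c=Z^p$ and
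\[L_c(z)=\cl(\lambda q.\,q\le rz)\land D(\pi z).\]
Suppose $p$ forces the hypothesis. For $z=(x,q,\dots):Z^p$ it supplies $rz\le q$ and $fz:Y$ such that $rz$ forces $R(x,fz)$. Let $c=(p,r)$.

If $q\le p$ forces $D(x)$, then each $q'\le q$ gives an element $z=(x,q',\dots)$, and $rz\le q'$ forces $L_c(z)$. So $p$ forces that $c$ is a cover. If $q$ forces $L_c(z)$, then each $q'\le q$ has a common lower bound with $rz$. So $q$ forces $R(\pi z,fz)$ by locality.
\end{proof}

\subsection{Setoids and maps}

\begin{definition}
A \emph{partial setoid} $X$ is a type $|X|$ with a symmetric and transitive proposition $x=_Xy$. Its \emph{points} are the $x$ with $x=_Xx$. A \emph{map} $X\to Y$ is a proposition $F(x,y)$ that relates only points, respects both equalities, and relates each point of $X$ to a point of $Y$ that is unique up to $=_Y$.
\end{definition}

When $P=N_1$, the points of $X$ form a setoid in the sense of \cite{palmgren}, and maps correspond to extensional functions by type-theoretic choice.

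\begin{lemma}\label{maps}
If $X$ and $Y$ have level $k$, there are a type $\Fun(X,Y)$ and a proposition $\ap(h,x,y)$, both of level $k$, such that every map $F:X\to Y$, of any level, is equivalent to $\ap(h,-,-)$ for some $h:\Fun(X,Y)$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{collection} for $|X|$ and $D(x)=(x=_Xx)$. Put $\Fun(X,Y)=(\Sigma c:K)(Z_c\to|Y|)$, and let $\ap((c,f),x,y)$ be
\[\exists z\,(L_c(z)\land\pi z=_Xx\land fz=_Yy).\]
Take the $(c,f)$ supplied for $R=F$. Then $\ap$ implies $F$ because $F$ respects equality. The converse holds because $c$ is a cover and $F$ is single-valued.
\end{proof}

Thus we can quantify over all maps $X\to Y$ without raising the level. Note that $\Fun$ and $\ap$ are defined whether or not $=_X$ and $=_Y$ are symmetric and transitive.

\section{Sets as rigid structures}\label{sets}

\subsection{The operation sup}

\begin{definition}
A \emph{presentation} $\alpha$ consists of a type $|\alpha|$ and propositions $x=_\alpha y$ and $R^\alpha_m(x,y)$, for $x,y:|\alpha|$ and $m:N$. It is a \emph{structure} if it is a partial setoid and each $R^\alpha_m$ relates only points and respects $=_\alpha$. An \emph{isomorphism} is a bijective map that preserves and reflects every $R_m$. We write $\alpha\cong\beta$ if there is one. The proposition $\Rig(\alpha)$ says that $\alpha$ is a structure whose only automorphism is the identity. A \emph{set} is a presentation for which $\Rig(\alpha)$ is valid.
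\end{definition}

By Lemma~\ref{maps}, $\alpha\cong\beta$ and $\Rig(\alpha)$ have level $k$ if $\alpha$ and $\beta$ do. Between two sets there is at most one isomorphism.

For a presentation $\alpha$, let $\alpha^\dagger$ be obtained by conjoining $\Rig(\alpha)$ to its equality and relations. This is always a set: as soon as it has a point, $\Rig(\alpha)$ holds and $\alpha^\dagger$ has the same equality and relations as $\alpha$. If $\alpha$ is rigid then $\alpha^\dagger\cong\alpha$. Since rigidity is invariant under isomorphism, $\dagger$ sends isomorphic structures to isomorphic sets.

For $k<n$ the presentations of level $k$ form the type
\[V_k=(\Sigma X:U_k)\bigl((X\to X\to\Omega_k)\times(N\to X\to X\to\Omega_k)\bigr)\]
of level $k+1$. We read an element $v:V_k$ as the set $v^\dagger$. Every set of level $k$ is then isomorphic to an element of $V_k$.

\begin{definition}
Let $\alpha$ be a set and $S$ a predicate on $|\alpha|$ that respects $=_\alpha$. To form $\alpha|S$, restrict $=_\alpha$ to $S$, take the restriction of $R^\alpha_{m+2}$ as the $m$th relation, and apply $\dagger$. Put
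\[\alpha\at u=\alpha|R_1^\alpha(u,-),\qquad \iota\alpha=\alpha|\exists u\,R_1^\alpha(u,-).\]
Call $u:|\alpha|$ an \emph{index} if $R_0^\alpha(u,u)$. A set $\beta$ is a \emph{member} of $\alpha$, written $\beta\in\alpha$, if $\beta\cong\alpha\at u$ for some index $u$. The partial setoid $\kappa(\alpha)$ on $|\alpha|$ identifies $u$ and $u'$ if both are indices and $\alpha\at u\cong\alpha\at u'$.
\end{definition}

An isomorphism preserves indices and restricts to these substructures. So $\in$ and $\iota$ respect $\cong$.

\begin{lemma}\label{sup}
Given a type $I$, and propositions $D(i)$ and sets $\alpha_i$ for $i:I$, there is a presentation $\gamma=\sup(I,D,\alpha)$ with the following properties.
\begin{enumerate}
\item[(a)] It is a set, of level $k$ if the data have level $k$.
\item[(b)] $\beta\in\gamma$ if and only if $\exists i\,(D(i)\land\beta\cong\alpha_i)$.
\item[(c)] Two sups with the same members are isomorphic.
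\item[(d)] If $\gamma$ has exactly one member $\beta$, up to $\cong$, then $\iota\gamma\cong\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\gamma|=I+(\Sigma i:I)|\alpha_i|$. Write $i\sim j$ for $D(i)\land D(j)\land\alpha_i\cong\alpha_j$. The equality and relations of $\gamma$ hold in just the following cases:
\[
\begin{array}{lcl}
\inl\,i=_\gamma\inl\,j &\iff& i\sim j,\\
\inr(i,x)=_\gamma\inr(j,y) &\iff& i\sim j\text{ and the isomorphism sends $x$ to $y$},\\
R_0(\inl\,i,\inl\,j) &\iff& i\sim j,\\
R_1(\inl\,i,\inr(j,y)) &\iff& i\sim j\text{ and $y$ is a point of $\alpha_j$},\\
R_{m+2}(\inr(i,x),\inr(j,y)) &\iff& \exists x'\,\bigl(\inr(i,x)=_\gamma\inr(j,x')\land R_m^{\alpha_j}(x',y)\bigr).
\end{array}
\]
These case distinctions need no elimination into a universe of level $n$. They abbreviate disjunctions of formulas such as $\exists i,j\,(\Id(u,\inl\,i)\land\Id(v,\inl\,j)\land i\sim j)$, and similarly for the cases of $m$. The formulas have the intended instances because the constructors of $+$ and $N$ are injective and disjoint, which is provable using $U_0$. The claim about levels is now clear.

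Isomorphisms can be inverted and composed, so $\gamma$ is a structure. Its indices are the $\inl\,i$ with $D(i)$. Call the points $v$ with $R_1(\inl\,i,v)$, with the shifted relations, the \emph{fibre} over $i$. The map $x\mapsto\inr(i,x)$ sends $\alpha_i$ onto this fibre. Since $\alpha_i$ is rigid, $\inr(i,x)=_\gamma\inr(i,y)$ holds only if $x=_{\alpha_i}y$. So the map is an isomorphism, and $\gamma\at\inl\,i\cong\alpha_i$. This gives (b). It also gives (d), for in that case all indices are equal and there is just one fibre.

An automorphism of $\gamma$ sends an index $\inl\,i$ to an index $\inl\,j$, and restricts to an isomorphism of their fibres. Hence $i\sim j$, so the index is fixed. The restriction is then an automorphism of a rigid fibre, so it is the identity. Every point is an index or lies in a fibre, and (a) follows.

For (c), let $\sup(J,D',\beta)$ have the same members. Whenever $D(i)$, $D'(j)$ and $\alpha_i\cong\beta_j$, relate $\inl\,i$ to $\inl\,j$, and relate $\inr(i,x)$ to $\inr(j,y)$ if the isomorphism sends $x$ to $y$. By (b) this relation is total in both directions. By composition of isomorphisms it respects the equalities, is single-valued in both directions, and preserves and reflects each $R_m$.
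\end{proof}

A set that is not isomorphic to a sup need not be determined by its members. This will do no harm. We use extensionality only for sups, and we extract the member of a singleton with $\iota$ instead of a union.

\subsection{Set terms}

\emph{Set terms} are built from variables by the constructors
\[\emptyset,\qquad\{s,t\},\qquad\{t: x_1\in s_1,\dots,x_r\in s_r,\ \theta\},\qquad\iota s,\]
and four more introduced below: $t^s$, $\omega$, $\mathrm{W}_{x\in s}t$ and $\VV_k$. Here $r\ge0$, and $\theta$ is a \emph{bounded formula}, built from equations $s=t$ by the connectives and the quantifiers $\forall x\in s$ and $\exists x\in s$.

When the variables are assigned sets, terms denote sets and formulas denote propositions. Equality denotes $\cong$. A quantifier over $x\in s$ ranges over the indices $u$ of $s$, with $x$ assigned $s\at u$. The abstraction term is the sup of $t$ over the type of tuples $(u_1,\dots,u_r)$, with the condition that all $u_i$ are indices and $\theta$ holds. The set $\emptyset$ is an empty sup. The pair $\{\alpha,\beta\}$ is the sup of a family $\gamma_i$, $i:N_1+N_1$, on the fixed carrier $|\alpha|+|\beta|$. In $\gamma_i$ the equality and relations of $\alpha$ are conjoined with ``$i$ is the left element'', and those of $\beta$ with ``$i$ is the right element''. So the two values of the family are isomorphic to $\alpha$ and $\beta$.

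Every constructor except $\iota$ produces a sup, and comes with a law that determines its members invariantly under $\cong$. By Lemma~\ref{sup}(c) and induction on terms and formulas we obtain the following principle.
\begin{quote}
\emph{Invariance.} Terms and formulas respect $\cong$ in each variable. They depend on a subterm under a binder $x\in s$ only through its values at members of $s$.
\end{quote}
So the usual rules for equality and bounded quantifiers are sound. Moreover every constructor except $\VV_k$ preserves levels.

\section{Basic types}\label{basic}

\subsection{Sums, products and identity}

Put $\bigcup s=\{y:x\in s,\,y\in x\}$, $s\cup t=\bigcup\{s,t\}$, $0=\emptyset$, $1=\{0\}$ and $\langle a,b\rangle=\{\{a\},\{a,b\}\}$. The usual constructive proof shows that $\langle a,b\rangle$ determines $a$ and $b$. Define
\begin{align*}
p_i c&=\iota\{x_i:x_0\in\textstyle\bigcup c,\ x_1\in\bigcup c,\ c=\langle x_0,x_1\rangle\}\qquad(i=0,1),\\
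\lambda x\in A.\,t&=\{\langle x,t\rangle:x\in A\},\\
f\cdot a&=\iota\{p_1c:c\in f,\ p_0c=a\}.
\end{align*}
Lemma~\ref{sup}(d) gives $p_i\langle x_0,x_1\rangle=x_i$, and $(\lambda x\in A.\,t(x))\cdot a=t(a)$ for $a\in A$.

For $h:\Fun(\kappa A,\kappa B)$, the \emph{graph} of $h$ is the sup of $\langle A\at u,B\at v\rangle$ over all $u,v$ with $\ap(h,u,v)$. Let $B^A$ be the sup of the graphs of those $h$ for which $\ap(h,-,-)$ is a map. Its law is
\begin{equation}\label{exp}
f\in B^A\iff f=(\lambda x\in A.\,f\cdot x)\ \land\ (\forall x\in A)\,f\cdot x\in B.
\end{equation}
The graph of a map satisfies the right side by Lemma~\ref{sup}(c,d). Conversely, the right side makes $f\cdot(A\at u)\cong B\at v$, for indices $u$ and $v$, a map $\kappa A\to\kappa B$. Lemma~\ref{maps} represents it by some $h$, whose graph has the same members as $\lambda x\in A.\,f\cdot x$.

Now put
\begin{align*}
\Sigma_{x\in A}B(x)&=\{\langle x,y\rangle:x\in A,\ y\in B(x)\},\\
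\Pi_{x\in A}B(x)&=\{f:f\in(\textstyle\bigcup\{B(x):x\in A\})^A,\ (\forall x\in A)\,f\cdot x\in B(x)\},\\
A+B&=\{\langle0,x\rangle:x\in A\}\cup\{\langle1,y\rangle:y\in B\},\\
\mathrm{I}(a,b)&=\{0:a=b\}.
\end{align*}
By (\ref{exp}), the members of $\Pi_{x\in A}B(x)$ are the $f$ with $f=\lambda x\in A.\,f\cdot x$ and $f\cdot x\in B(x)$ for all $x\in A$.

\subsection{Natural numbers and recursion}

Let $Sx=x\cup\{x\}$. Since $S$ preserves level $0$, we can define $\nu:N\to V_0$ by $\nu(0)=\emptyset$ and $\nu(m+1)=S\nu(m)$. The members of $\nu(m)$ are the $\nu(i)$ with $i<m$. Strong induction then shows that $\nu(m)\cong\nu(m')$ implies $\Id(m,m')$. Put $\omega=\sup(N,\top,\nu)$. Its members are the $\nu(m)$, so it satisfies the Peano axioms, with induction for all bounded formulas.

\begin{lemma}[Recursion]\label{recursion}
Let $\prec$ be a relation on a set $T$, given by a bounded formula, such that $\prec$-induction holds for bounded formulas. Let $C$ and $e$ be terms such that $e(w,h)\in C(w)$ whenever $w\in T$ and $h\in\Pi_{v\prec w}C(v)$. Then exactly one $r\in\Pi_{w\in T}C(w)$ satisfies
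\[r\cdot w=e(w,\lambda v\prec w.\,r\cdot v)\qquad\text{for all }w\in T.\]
\end{lemma}

\begin{proof}
Let $\preceq$ be the reflexive and transitive closure of $\prec$. It is bounded, since a chain is a member of $T^{Sm}$ for some $m\in\omega$. An \emph{attempt at $w$} is a member of $\Pi_{v\preceq w}C(v)$ that satisfies the equation at every $v\preceq w$. By induction, two attempts agree wherever both are defined.

Suppose each $v\prec w$ has an attempt, and let $h$ be the union of the set of all these attempts. Then $h\cup\{\langle w,e(w,\lambda v\prec w.\,h\cdot v)\rangle\}$ is an attempt at $w$. It is single-valued because, if $h$ is already defined at $w$, then $h$ satisfies the equation there. So every $w$ has an attempt, and we take $r$ to be the union of all attempts. Uniqueness follows by induction.
\end{proof}

Take $T=\omega$, with $v\prec w$ meaning $w=Sv$. Suppose $d\in C(0)$, and $e(x,y)\in C(Sx)$ for $x\in\omega$ and $y\in C(x)$. Apply the lemma to the step $\iota(\{d:w=0\}\cup\{e(v,h\cdot v):v\in\omega,\ w=Sv\})$. It shows that the set under $\iota$ in
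\begin{equation}\label{natrec}
\mathrm{rec}(C,d,e)=\iota\{r:r\in\Pi_{x\in\omega}C(x),\ r\cdot0=d\land(\forall x\in\omega)\,r\cdot Sx=e(x,r\cdot x)\}
\end{equation}
has exactly one member. So $\mathrm{rec}(C,d,e)$ satisfies the recursion equations.

\subsection{W-types}

This subsection, and the constructor $\mathrm W$, are used only for the theories with W-types. A tree will be the set of its finite paths, each paired with the label at its end.

Given $A$ and $B(x)$, let $E=\bigcup\{B(x):x\in A\}$ and $E^{<\omega}=\{s:m\in\omega,\ s\in E^m\}$. Put
\begin{align*}
b{::}s&=\{\langle0,b\rangle\}\cup\{\langle Sp_0y,p_1y\rangle:y\in s\},\\
\node(a,f)&=\{\langle\emptyset,a\rangle\}\cup\{\langle p_0c\,{::}\,p_0y,\ p_1y\rangle:c\in f,\ y\in p_1c\}.
\end{align*}
Each member of $E^{<\omega}$ is either $\emptyset$ or is $b{::}s$ for unique $b\in E$ and $s\in E^{<\omega}$.

\begin{lemma}\label{wtypes}
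In $\ITT_n^W$ there is a sup $W=\mathrm W_{x\in A}B(x)$, of level $k$ if $A$ and $B$ are, with the following properties.
\begin{enumerate}
\item[(a)] The operation $\node$ sends the pairs $(a,f)$ with $a\in A$ and $f\in W^{B(a)}$ injectively into $W$.
\item[(b)] Let a proposition $\theta(w)$ respect $\cong$. If for all such pairs $(\forall b\in B(a))\,\theta(f\cdot b)$ implies $\theta(\node(a,f))$, then $\theta$ holds throughout $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u:|A|$ let $B_u=B(A\at u)$. Lemma~\ref{collection}, applied to the indices of $B_u$, gives $K_u$, $Z_{u,c}$, $L_{u,c}$ and $\pi$. Let $T$ be the W-type with labels $(u,c):(\Sigma u:|A|)K_u$ and branching types $Z_{u,c}$. For $t:T$ with label $(u,c)$ and immediate subtrees $t_z$, put $a_t=A\at u$ and
\[t\to_bt'\iff\exists z\,(L_{u,c}(z)\land B_u\at\pi z\cong b\land\Id(t_z,t')).\]
For $s\in E^{<\omega}$, let $t\Rightarrow_st'$ say that there are $m:N$ and $h:N\to T$ with $s\in E^{\nu(m)}$, $\Id(h(0),t)$, $\Id(h(m),t')$, and $h(i)\to_{s\cdot\nu(i)}h(i+1)$ for all $i<m$. Then $\Rightarrow_\emptyset$ is $\Id$, and $\Rightarrow_{b::s}$ is $\to_b$ followed by $\Rightarrow_s$. Let $\tree(t)$ be the sup of $\langle s,a_{t'}\rangle$ over all $s\in E^{<\omega}$ and $t':T$ with $t\Rightarrow_st'$.

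Call $t$ \emph{locally correct} if $u$ is an index, $c$ is a cover, and $\tree(t')\cong\tree(t'')$ whenever $t\to_bt'$ and $t\to_bt''$ for some $b\in E$. Call $t$ \emph{correct} if every $t'$ with $t\Rightarrow_st'$ for some $s$ is locally correct. Equivalently, $t$ is locally correct and every $t_z$ with $L_{u,c}(z)$ is correct. Put $W=\sup(T,\mathrm{correct},\tree)$.

For correct $t$, let $f_t$ be the sup of $\langle B_u\at\pi z,\tree(t_z)\rangle$ over the $z$ with $L_{u,c}(z)$. Then $f_t\in W^{B(a_t)}$. Splitting paths into $\emptyset$ and $b{::}s$ gives
\[\tree(t)=\node(a_t,f_t).\]
Now induction on $T$ shows that $\theta(\tree(t))$ holds for every correct $t$, which is (b).

For (a), let $a=A\at u$ with $u$ an index, and let $f\in W^{B(a)}$. For each index $v$ of $B_u$ there is a correct $t'$ with $\tree(t')=f\cdot(B_u\at v)$. Collection gives a cover $c$ and a family $(t_z)$ of such witnesses. The element $t:T$ with label $(u,c)$ and subtrees $t_z$ is correct, and $f_t=f$. So $\node(a,f)\in W$.

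Finally, $\node(a,f)$ determines $a$ as the label of the empty path. It determines the sup $f\cdot b$, because $\langle s,a'\rangle\in f\cdot b$ if and only if $\langle b{::}s,a'\rangle\in\node(a,f)$.
\end{proof}

These laws determine the members of $W$, as invariance requires: two sets satisfying them for equal data include each other by (b).

By (a) and (b), each member of $W$ is $\node(a,f)$ for a unique pair $(a,f)$. Lemma~\ref{recursion} therefore applies to the relation $f\cdot b\prec\node(a,f)$, with $a$ and $f$ recovered by $\iota$. As in (\ref{natrec}) we get a term $r=\mathrm{wrec}(C,e)$ which, under the premises of W-elimination, belongs to $\Pi_{w\in W}C(w)$ and satisfies
\[r\cdot\node(a,f)=e\bigl(a,f,\lambda b\in B(a).\,r\cdot(f\cdot b)\bigr).\]

\section{Universes}\label{univ}

For $k<n$ let $\VV_k=\sup(V_k,\top,v\mapsto v)$. It has level $k+1$, and its members are the sets isomorphic to an element of $V_k$.

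\begin{lemma}\label{universes}
\begin{enumerate}
\item[(a)] Members of members of $\VV_k$ belong to $\VV_k$. If $j<k$, then $\VV_j\in\VV_k$ and $\VV_j\subseteq\VV_k$.
\item[(b)] If a term $t$ contains no $\VV_j$ with $j\ge k$, and its variables denote members of $\VV_k$, then $t\in\VV_k$.
\item[(c)] For an arbitrary term $t$, if $A\in\VV_k$ and $(\forall x\in A)\,t(x)\in\VV_k$, then $\{t(x):x\in A\}\in\VV_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance we may replace each given member of $\VV_k$ by an element of $V_k$. Then (a) and (b) hold because $\at$ and the constructors concerned preserve level $k$.

In (c), for each index $u$ of $A$ there is $v:V_k$ with $t(A\at u)\cong v$. Collection gives a cover $c$ and a family $f:Z_c\to V_k$ of witnesses. The set $\sup(Z_c,L_c,f)$ has level $k$ and has the same members as $\{t(x):x\in A\}$.
\end{proof}

Suppose that $A\in\VV_k$, and that $B(x)\in\VV_k$ for all $x\in A$. By the lemma, $F=\lambda x\in A.\,B(x)$ belongs to $\VV_k$. Hence, by invariance and (b),
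\begin{equation}\label{closure}
\Pi_{x\in A}B(x)=\Pi_{x\in A}F\cdot x\ \in\ \VV_k.
\end{equation}
The same argument applies to $\Sigma$ and $\mathrm W$. Closure under $\emptyset$, $1$, $\omega$, $+$ and $\mathrm I$ is immediate from (a) and (b).

\section{Bracket and quotient types}\label{quot}

Put $\Br(A)=\{0:x\in A\}$ and $\mathrm{wh}(c,b)=\iota\{b(x):x\in A\}$. If $c\in\Br(A)$, then $A$ has a member. If moreover $b$ is constant on $A$, then $\mathrm{wh}(c,b)$ is its value.

For a term $R(x,y)$, let $x\approx y$ say that $R(x,y)$ has a member. Put
\[[a]=\{y:y\in A,\ a\approx y\},\qquad A/R=\{[x]:x\in A\},\qquad\mathrm{qrec}(d,c)=\iota\{d(x):x\in c\}.\]
Suppose $\approx$ is an equivalence relation on $A$. For $a,b\in A$, Lemma~\ref{sup}(c) gives
\[[a]=[b]\iff a\approx b\iff 0\in\Br(R(a,b)).\]
If $d$ respects $\approx$, then $\mathrm{qrec}(d,[a])=d(a)$ by Lemma~\ref{sup}(d).

Each $\VV_k$ is closed under $\Br$ by Lemma~\ref{universes}(b). It is closed under quotients by the argument for (\ref{closure}), with $F=\lambda z\in\Sigma_{x\in A}A.\,R(p_0z,p_1z)$.

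\section{Interpretation}\label{interp}

Each raw expression $e$, well typed or not, is translated to a set term $\sem e$. Variables are translated to themselves. The formers $\Pi$, $\Sigma$, $+$, $W$, $\Br$ and $/$, and the constants $\lambda$, $\mathrm{wh}$, $[-]$ and $\mathrm{qrec}$, go to the operations of the same name. The remaining clauses are below, with $\sem-$ omitted on subexpressions.
\[
\begin{array}{lll}
N_0,\quad N_1,\quad N,\quad U_k &\quad& \emptyset,\quad 1,\quad\omega,\quad\VV_k\\
\Id(A,a,b) && \mathrm I(a,b)\\
f(a),\quad(a,b),\quad\inl\,a,\quad\inr\,b && f\cdot a,\quad\langle a,b\rangle,\quad\langle0,a\rangle,\quad\langle1,b\rangle\\
\text{zero, successor, W-introduction} && 0,\quad S,\quad\node\\
\text{the element of }N_1,\ \mathrm{refl},\ \mathrm{br}(a),\ \mathrm{eff} && 0\\
\text{$N_0$-elimination} && 0\\
\text{$N_1$-elimination with branch $d$} && d\\
\text{elimination of $c:\Id(A,a,b)$} && d(a)\\
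\text{elimination of $c:\Sigma(A,B)$} && d(p_0c,p_1c)\\
\text{elimination of $c:A+B$} && \iota\bigl(\{d(x):x\in A,\ c=\langle0,x\rangle\}\\
&&\qquad{}\cup\{e(y):y\in B,\ c=\langle1,y\rangle\}\bigr)\\
\text{elimination of $c:N$, of $c:W$} && \mathrm{rec}(C,d,e)\cdot c,\quad\mathrm{wrec}(C,e)\cdot c
\end{array}
\]
Judgements are translated to bounded formulas by (\ref{judgements}).

\begin{proposition}[Soundness]\label{sound}
For every $P$, the translation of each derivable judgement of $\ETT_n$ is valid in $\ITT_n$. The same holds with W-types.
\end{proposition}

\begin{proof}
Use induction on the derivation. The translation commutes with substitution. So the structural rules and the general equality rules follow from logic and invariance. In particular $a\in A$ and $A=B$ give $a\in B$.

Under the premises of its rule, each clause evaluates a subexpression with bound variables only at members of the types of those variables. Invariance therefore gives all congruence rules.

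The rules for $\Pi$, including $\eta$, follow from (\ref{exp}) and the equation for $\lambda$. Those for $\Sigma$ and $+$ follow from the laws of pairing, $0\ne1$ and Lemma~\ref{sup}(d). The premise of $N_0$-elimination is absurd, and every member of $1$ equals $0$. If $c\in\mathrm I(a,b)$, then $a=b$ and $c=0$. This gives reflection, uniqueness of identity proofs and the identity eliminator.

The rules for $N$ and $W$ were verified after Lemmas~\ref{recursion} and~\ref{wtypes}, and those for brackets and quotients in Section~\ref{quot}. Closure and cumulativity of the universes were shown in Sections~\ref{univ} and~\ref{quot}. Equality in $U_k$ and equality of types are both $\cong$, so the rules relating them hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Take $P=N_1$ in Proposition~\ref{sound}. A type $A$ denotes the setoid of points of $\kappa\sem A$, and an isomorphism of sets induces a unique transport between these setoids. The membership laws of Section~\ref{basic} identify the setoids of $\emptyset$ and $\omega$ with $N_0$ and $N$. They identify those of $\Sigma_{x\in A}B(x)$ and $\Pi_{x\in A}B(x)$ with the setoids of dependent pairs and of extensional dependent functions. Members of $\VV_k$ are isomorphic to sets of level $k$.
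\end{proof}

\section{Back to the intensional theory}\label{back}

Number terms are built from variables by $0$, successor, addition, multiplication and application of function variables. The atomic formulas are $\bot$, $s=t$ and $X(t)$. In $\varphi^*$, function variables have type $N\to N$ and predicate variables have type $N\to U_0$. Inhabitation is meant in the context of the free variables.

Elements of these types in $\ITT_n$ give sets, which we call \emph{ground values}:
\begin{align*}
\hat m&=\nu(m),\\
\hat f&=\sup\bigl(N,\top,m\mapsto\langle\nu(m),\nu(fm)\rangle\bigr),\\
\hat X&=\sup\bigl(N,\top,m\mapsto\langle\nu(m),\sup(N_1,X(m),\emptyset)\rangle\bigr).
\end{align*}
They belong to $\sem N$, $\sem{N\to N}$ and $\sem{N\to U_0}$ respectively.

The model with $P=N_1$ does not directly give Theorem~\ref{conservative}. An intensional proof of an implication need not be an extensional function, so it need not give an element of the model. We use forcing to add canonical witnesses for existential quantifiers. A symmetry argument then shows that the numbers and functions defined by terms are still ground values.

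\subsection{Generic witnesses}

Fix an analytical formula $\varphi$ with arithmetical matrix $\psi$. We may assume that $\psi$ contains no disjunction, since $\ITT_n$ proves $\chi\lor\chi'$ equivalent to $\exists z\,((z=0\to\chi)\land(z\ne0\to\chi'))$. Work in the context of the predicate variables. Let $F:U_0$ be the product of the types of the number and function variables free in $\psi$.

List the existential subformulas of $\psi$ as $\exists z\,\chi_l(\vec x,z)$, where $\vec x$ are the variables bound above that subformula in $\psi$. Code tuples $(l,\vec m)$ primitive recursively by numbers. For $a:F$ define $Q_a(i,m):U_0$ to be $\chi_l^*(\vec m,m)$, with parameters $a$, if $i$ codes $(l,\vec m)$, and to be $N_0$ otherwise.

Let $P_0$ consist of a greatest element $\star$ and of all pairs $(a,s)$, where $a:F$ and $s$ codes a finite partial function on $N$ and comes with proofs of $Q_a(i,s(i))$ for all $i$ in its domain. Let $(a',s')\le(a,s)$ mean that $\Id(a',a)$ and $s'$ extends $s$. Take $P$ to be the type of sequences $p:N\to P_0$ with a bound beyond which $p(j)$ is $\star$, ordered pointwise. Then $P:U_0$. It does not depend on the values of any number or function variable.

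\begin{lemma}\label{truth}
For $a:F$, it is valid that $\sem{\psi^*}(\hat a)$ has a member if and only if the constant proposition $\psi^*(a)$ holds.
\end{lemma}

\begin{proof}
Any condition can be strengthened by putting $(a,\emptyset)$ in an unused coordinate. By locality it suffices to prove that the equivalence is forced by each $p$ having a coordinate $p(j)$ of the form $(a,s)$. Let $H(i,m)$ be $\cl$ of the monotone family ``$q(j)$ has the form $(a',s')$ with $s'(i)=m$''. Then $p$ forces, for all $i,m,m'$,
\begin{equation}\label{generic}
\begin{gathered}
H(i,m)\land H(i,m')\to\Id(m,m'),\qquad H(i,m)\to Q_a(i,m),\\
Q_a(i,m)\to\exists m''\,H(i,m'').
\end{gathered}
\end{equation}
For the first two, pass to a stronger condition that contains the values in question. For the third, given $q\le p$, decide whether $i$ is in the domain of the partial function in $q(j)$. If it is not, add the value $m$.

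We now reason in the logic under the hypotheses (\ref{generic}). Let $g_l$ be the sup of $\langle\langle\nu\vec m\rangle,\nu m\rangle$ over all $\vec m,m$ such that $H(i,m)$ holds for the code $i$ of $(l,\vec m)$. Here $\langle\nu\vec m\rangle$ is an iterated pair. By (\ref{generic}), if $\exists m\,\chi_l^*(\vec m,m)$, then $g_l\cdot\langle\nu\vec m\rangle=\nu m$ for some $m$ with $\chi_l^*(\vec m,m)$.

Define a set term $e_\chi$ for each subformula $\chi$ of $\psi$. It is $0$ if $\chi$ is atomic, and otherwise
\begin{gather*}
e_{\chi\land\chi'}=\langle e_\chi,e_{\chi'}\rangle,\qquad
e_{\chi\to\chi'}=\lambda y\in\sem{\chi^*}.\,e_{\chi'},\qquad
e_{\forall z\chi}=\lambda z\in\omega.\,e_\chi,\\
e_{\exists z\chi_l}=\bigl\langle g_l\cdot\langle\vec x\rangle,\ e_{\chi_l}(\vec x,g_l\cdot\langle\vec x\rangle)\bigr\rangle.
\end{gather*}
We prove simultaneously, by induction on $\chi$ and for all $\vec m$, that
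\begin{enumerate}
\item[(A)] if $\sem{\chi^*}(\nu\vec m)$ has a member, then $\chi^*(\vec m)$;
\item[(B)] if $\chi^*(\vec m)$, then $e_\chi(\nu\vec m)\in\sem{\chi^*}(\nu\vec m)$.
\end{enumerate}
By Lemma~\ref{logic}(c), the constant propositions $\chi^*$ obey the rules of their connectives.

A number term $t$ evaluates at ground values to $\nu(t)$. For addition and multiplication this follows from (\ref{natrec}) by induction. The atomic cases then follow from the injectivity of $\nu$ and the definition of $\hat X$. Conjunction is immediate. So are both claims for $\forall$ and claim (A) for $\exists$, because every member of $\omega$ is some $\nu m$. Claim (B) for $\exists$ follows from the property of $g_l$.

For $\chi\to\chi'$, suppose $h$ is a member of its interpretation and $\chi^*$ holds. By (B) for $\chi$ we have $h\cdot e_\chi\in\sem{\chi'^*}$, so $\chi'^*$ holds by (A). Conversely, suppose $\chi^*\to\chi'^*$. Any $y\in\sem{\chi^*}$ gives $\chi^*$ by (A), hence $e_{\chi'}\in\sem{\chi'^*}$ by (B). So the constant function $e_{\chi\to\chi'}$ is a member as required.

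The case $\chi=\psi$ is the lemma.
\end{proof}

\subsection{Symmetry}\label{symm}

For $\ell:N$, let $\sigma=\sigma_\ell:P\to P$ exchange the coordinates $j$ and $j+\ell$ for all $j<\ell$. It is monotone, and $\sigma\sigma p\le p\le\sigma\sigma p$. If $\ell$ bounds both $p$ and $q$, then $\sigma p$ and $q$ use disjoint coordinates, so they have a common lower bound.

For a proposition $\theta$ put $\theta^\sigma(p)=\theta(\sigma p)$. This operation preserves levels and validity, and fixes constant propositions. Up to equivalence it is an involution and commutes with the connectives and quantifiers. For a presentation $\alpha$, let $\alpha^\sigma$ have the same carrier, with $\sigma$ applied to its equality and relations.

\begin{lemma}\label{symmetry}
If $\alpha$ is a set, so is $\alpha^\sigma$. For all set terms $t$ and bounded formulas $\theta$,
\[t(\vec\alpha)^\sigma\cong t(\vec\alpha^{\,\sigma})\qquad\text{and}\qquad\theta(\vec\alpha)^\sigma\leftrightarrow\theta(\vec\alpha^{\,\sigma}).\]
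Every ground value $\alpha$ satisfies $\alpha^\sigma\cong\alpha$.
\end{lemma}

\begin{proof}
The operation $\sigma$ turns the statement ``$G$ is an isomorphism $\alpha\to\beta$'' into ``$G^\sigma$ is an isomorphism $\alpha^\sigma\to\beta^\sigma$''. By Lemma~\ref{maps}, $(\alpha\cong\beta)^\sigma$ therefore implies $\alpha^\sigma\cong\beta^\sigma$. The converse follows because $\sigma$ is an involution. The same argument applies to ``some isomorphism sends $x$ to $y$'', and hence to $\Rig$. It follows from their definitions that $\sigma$ commutes with $\dagger$, $\at$, $\iota$ and $\sup$: the carriers agree and the relations are equivalent.

Now use induction on terms and formulas. The preceding paragraph handles equations, bounded quantifiers, $\emptyset$, pairs, abstraction and $\iota$. Induction on $m$ gives $\nu(m)^\sigma\cong\nu(m)$. This handles $\omega$ and the ground values.

In the remaining cases both sides are sups, so we compare members. For $\VV_k$ they agree because $v\mapsto v^\sigma$ acts on $V_k$ as an involution up to $\cong$. For exponents, apply $\sigma$ to (\ref{exp}), whose right side uses only constructors already treated. Finally let $W$ and $W'$ be the values of a $\mathrm W$-term at $\vec\alpha$ and $\vec\alpha^{\,\sigma}$. Applying $\sigma$ to Lemma~\ref{wtypes}(a) shows that $W^\sigma$ is closed under $\node$ for the data of $W'$. So $W'\subseteq W^\sigma$ by Lemma~\ref{wtypes}(b). Symmetrically $W\subseteq(W')^\sigma$, that is, $W^\sigma\subseteq W'$.
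\end{proof}

\begin{lemma}\label{ground}
Let $t$ be a set term whose variables are assigned ground values. If $t\in\omega$ is valid, we can construct $m:N$ such that $t=\hat m$ is valid. If $t\in\sem{N\to N}$ is valid, we can construct $f:N\to N$ such that $t=\hat f$ is valid.
\end{lemma}

\begin{proof}
Validity of $t\in\omega$, applied to the greatest condition, gives $p$ and $m$ such that $p$ forces $t=\hat m$. For any $q$ it also gives $q'\le q$ and $m'$ such that $q'$ forces $t=\hat m'$. Choose $\sigma$ so that $\sigma p$ and $q'$ have a common lower bound. By Lemma~\ref{symmetry}, $\sigma p$ forces $t=\hat m$. The lower bound then forces the constant proposition $\Id(m,m')$, which therefore holds. So $q'$ forces $t=\hat m$, and locality shows that this equation is valid.

For the second claim, apply the first to $t\cdot\hat x$ in the context extended by $x:N$, and abstract over $x$ to get $f$. Then $t=\hat f$ by (\ref{exp}).
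\end{proof}

\begin{proof}[Proof of Theorem~\ref{conservative}]
One direction holds because $\ETT_n$ contains $\ITT_n$. For the other, let $\chi$ consist of $\psi$ preceded by a final segment of the quantifier prefix of $\varphi$. We prove the following by induction on the length of the segment, in any context and for any values $\vec a$ of the free number and function variables of $\chi$.
\begin{quote}
If $t$ is a set term at ground values, and $t\in\sem{\chi^*}$ is valid at the ground values of $\vec a$, then $\chi^*(\vec a)$ is inhabited in $\ITT_n$.
\end{quote}
If $\chi$ is $\psi$, then Lemma~\ref{truth} shows that the constant proposition $\psi^*(\vec a)$ is valid. Evaluate it at the greatest condition. If $\chi$ is $\forall y\,\chi'$, extend the context by $y$, apply the induction hypothesis to $t\cdot\hat y$, and abstract over $y$. If $\chi$ is $\exists y\,\chi'$, then Lemma~\ref{ground} gives a number or function $b$ such that $p_0t=\hat b$ is valid. Apply the induction hypothesis to $p_1t$, with the value $b$ for $y$, and pair the result with $b$.

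An inhabitant $e$ of $\varphi^*$ in $\ETT_n$ gives such a term $t=\sem e$ for $\chi=\varphi$, by Proposition~\ref{sound}. The proof with W-types is the same.
\end{proof}

\section{Limits of the results}\label{limits}

\begin{proposition}\label{optimal}
For finite $n$, $\ITT_{n+1}$ proves the consistency of $\ETT_n$. Hence $\ETT_{n+1}$ proves a $\Pi^0_1$ sentence that $\ITT_n$ does not prove. The same holds with W-types.
\end{proposition}

\begin{proof}
Take $P=N_1$. In $\ITT_{n+1}$ all carriers and propositions used to interpret $\ETT_n$ lie in $U_n$. So its sets are elements of the type $V_n$, and each constructor of set terms is a single function on $V_n$. The binders take arguments such as functions $V_n\to V_n$ and $V_n\to\Omega_n$. Our schematic lemmas become statements quantified over these types.

Course-of-values recursion on codes of raw expressions now defines the interpretation as a function $N\to(N\to V_n)\to V_n$, whose second argument assigns sets to variables. Invariance, the substitution property up to $\cong$, and Proposition~\ref{sound} become inductions on codes. Since $\emptyset$ has no member, no derivation ends in a closed term of type $N_0$.

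By G\"odel's second incompleteness theorem, the consistent theory $\ITT_n$ does not prove the consistency of its extension $\ETT_n$.
\end{proof}

\begin{remark}
The prefix in Theorem~\ref{conservative} cannot range over functionals. The sentence
\[\forall\Phi\,\forall f\,\forall g\,\bigl(\forall x\,(fx=gx)\to\Phi f=\Phi g\bigr),\]
with $\Phi:(N\to N)\to N$, is provable in $\ETT_n$. The translation of Boulier, P\'edrot and Tabareau \cite{bpt} pairs every function with a Boolean tag, which application ignores. It is sound for $\ITT_n$, and a functional that reads the tag refutes the sentence.
\end{remark}

\begin{remark}
The position of the function quantifiers also matters. Church's thesis CT, stating that every $f:N\to N$ has a recursive index, is a $\Pi^1_1$ sentence. It is well known that extensional type theory refutes $\mathrm{CT}^*$: comparing the index assigned to $f$ with that assigned to the zero function would decide $\forall x\,(fx=0)$, and CT would then make the halting problem recursive. P\'edrot \cite{pedrot} proves that $\mathrm{CT}^*$ is consistent with intensional type theory. For his formulation of that theory, conservativity thus fails already for the negation of a $\Pi^1_1$ sentence. We have not extended his consistency proof to every $\ITT_n$.
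\end{remark}

\section{Conclusion}

Rigid structures supply what a setoid model needs from the iterative sets, using only the basic type formers. As a result, equality reflection, bracket types and effective quotients can be interpreted at every finite height of the universe hierarchy without raising that height. They also prove no new analytical sentences. The same therefore holds for every intermediate theory, such as intensional type theory with function extensionality and uniqueness of identity proofs.

\begin{thebibliography}{99}
\small
\bibitem{aczel99} P. Aczel. On relating type theories and set theories. In \emph{Types for Proofs and Programs (TYPES '98)}, LNCS 1657, Springer, 1999.
\bibitem{abkss} T. Altenkirch, S. Boulier, A. Kaposi, C. Sattler and F. Sestini. Constructing a universe for the setoid model. In \emph{FoSSaCS 2021}, Springer, 2021.
\bibitem{awodey} S. Awodey and A. Bauer. Propositions as [types]. \emph{J. Logic Comput.} 14, 2004.
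\bibitem{beeson79} M. Beeson. Goodman's theorem and beyond. \emph{Pacific J. Math.} 84, 1979.
\bibitem{beeson85} M. Beeson. \emph{Foundations of Constructive Mathematics}. Springer, 1985.
\bibitem{berg} B. van den Berg and L. van Slooten. Arithmetical conservation results. \emph{Indag. Math.} 29, 2018. arXiv:1706.05901.
\bibitem{bpt} S. Boulier, P.-M. P\'edrot and N. Tabareau. The next 700 syntactical models of type theory. In \emph{CPP 2017}, ACM, 2017.
\bibitem{crosilla} L. Crosilla and M. Rathjen. Inaccessible set axioms may have little consistency strength. \emph{Ann. Pure Appl. Logic} 115, 2002.
\bibitem{gambino} N. Gambino. Heyting-valued interpretations for constructive set theory. \emph{Ann. Pure Appl. Logic} 137, 2006.
\bibitem{goodman} N. Goodman. Relativized realizability in intuitionistic arithmetic of all finite types. \emph{J. Symbolic Logic} 43, 1978.
\bibitem{hofmann} M. Hofmann. \emph{Extensional Constructs in Intensional Type Theory}. Springer, 1997.
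\bibitem{lindstrom} I. Lindstr\"om. A construction of non-well-founded sets within Martin-L\"of's type theory. \emph{J. Symbolic Logic} 54, 1989.
\bibitem{maietti} M. E. Maietti. A minimalist two-level foundation for constructive mathematics. \emph{Ann. Pure Appl. Logic} 160, 2009.
\bibitem{nps} B. Nordstr\"om, K. Petersson and J. M. Smith. \emph{Programming in Martin-L\"of's Type Theory}. Oxford University Press, 1990.
\bibitem{osius} G. Osius. Categorical set theory: a characterization of the category of sets. \emph{J. Pure Appl. Algebra} 4, 1974.
\bibitem{otten} D. Otten and B. van den Berg. Conservativity of type theory over higher-order arithmetic. In \emph{CSL 2024}, LIPIcs 288, 2024.
\bibitem{palmgren} E. Palmgren. From type theory to setoids and back. arXiv:1909.01414, 2019.
\bibitem{pedrot} P.-M. P\'edrot. ``Upon this quote I will build my Church thesis''. In \emph{LICS 2024}, ACM, 2024.
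\bibitem{pitts} A. M. Pitts. Setoids in intensional type theory. arXiv:2607.23671, 2026.
\bibitem{pujet} L. Pujet. An inductive universe for setoids. Abstract, \emph{TYPES 2025}.
\bibitem{rathjen} M. Rathjen. Proof theory of constructive systems: inductive types and univalence. arXiv:1610.02191, 2016.
\bibitem{renardel} G. R. Renardel de Lavalette. \emph{Theories with Type-free Application and Extended Bar Induction}. PhD thesis, University of Amsterdam, 1984.
\bibitem{shulman} M. Shulman. Comparing material and structural set theories. \emph{Ann. Pure Appl. Logic} 170, 2019.
\end{thebibliography}

\end{document}
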